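# The exact scope of the Gamma trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monin proved that the Gamma value of a Turing degree is 0, 1/2 or 1. Harrison-Trainor showed that many-one degrees take every value in [0,1/2], and asked about intermediate reducibilities, in particular bounded truth-table reducibility. We prove that the trichotomy holds even for monotone reductions with a bounded number of queries, and we determine the range of Gamma for every reducibility given by a Boolean clone with constants. We also prove that the infimum defining Gamma is attained in every Turing degree. This gives the ZFC identities $\mathfrak b(0)=\mathfrak b(p)$ and $\mathfrak d(0)=\mathfrak d(p)$ for $p<1/2$. Finally, under a growth condition, we determine exactly the Muchnik ordering of the "infinitely often equal" problems that underlie Monin's theorem.

## 1. Introduction

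We identify subsets of $\omega$ with binary sequences. Let $A\leftrightarrow R$ be the set on which $A$ and $R$ agree. For a reducibility $\le_r$, put

$$\underline\rho(Z)=\liminf_n\frac{|Z\cap[0,n)|}{n},\qquad \gamma(A)=\sup_{R\text{ computable}}\underline\rho(A\leftrightarrow R),\qquad \Gamma_r(A)=\inf_{B\le_rA}\gamma(B).$$

For the reducibilities below one may equally require $B\equiv_rA$, by coding $A$ into $B$ on a computable set of density zero.

A truth-table reduction computes from each input $x$ a finite list of queries and a Boolean function of their answers. It is *bounded* if the number of queries is bounded independently of $x$. Restricting the Boolean functions to a clone containing both constants gives a reducibility. By Post's classification [P] there are exactly seven such clones, generated over the constants by

$$\varnothing,\quad\{\neg\},\quad\{\wedge\},\quad\{\vee\},\quad\{\oplus\},\quad\{\wedge,\vee\},\quad\{\wedge,\neg\}.$$

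They give many-one (up to the trivial oracles), 1-tt, conjunctive, disjunctive, linear, positive and truth-table reducibility. Positive reductions are those using monotone functions. We write $\le_{pos}$ for positive reducibility, and $\le_{bpos}$ and $\le_{btt}$ for the bounded positive and bounded truth-table reducibilities.

An *order function* is a computable, nondecreasing, unbounded function $h\ge2$. Let $\mathrm{IOE}(h)$ be the class of functions that agree infinitely often with every computable function $x<h$. We write $\mathcal P\le_w\mathcal Q$ (Muchnik reducibility) if every member of $\mathcal Q$ computes a member of $\mathcal P$.

### Previous results

- Hirschfeldt, Jockusch, McNicholl and Schupp [HJMS] showed that every noncomputable $A$ has some $B\le_mA$ with $\gamma(B)\le1/2$.
- Andrews, Cai, Diamondstone, Jockusch and Lempp [ACDJL] showed that $\Gamma_T$ takes the values $0,1/2,1$, and asked whether it takes others.
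- Monin [M] proved that it does not, and his proof also applies to $\Gamma_{tt}$. He showed that $\Gamma_T(A)=0$ exactly when $A$ computes a member of $\mathrm{IOE}(2^{2^n})$. His reductions decode longer and longer blocks of the oracle, so they are unbounded.
- Harrison-Trainor [HT] proved that $\Gamma_m$ has range $[0,1/2]\cup\{1\}$. He asked what happens for intermediate reducibilities such as $\le_{btt}$.
- Monin and Nies [MN] proved that the classes $\mathcal D(p)=\{A:\gamma(A)\le p\}$ are Muchnik equivalent for $0<p<1/2$, and proved the analogous identities for cardinal characteristics. These results leave open the endpoint $p=0$.
- They also showed that $\mathrm{IOE}(g(n))\equiv_w\mathrm{IOE}(g(2n))$. With J. Miller, they separated $\mathrm{IOE}(h)$ from $\mathrm{IOE}(g)$ when $h$ grows faster than roughly $2^{g(2^{n^2})}$.

### New results

**Theorem A.**

1. If $\gamma(A)<1/2$, then $\Gamma_{bpos}(A)=0$. Consequently $\Gamma_r$ has range $\{0,1/2,1\}$ for every transitive reducibility between $\le_{bpos}$ and $\le_T$. This includes $\le_{btt}$ and $\le_{pos}$.
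2. For each of the five clones with constants that do not contain both $\wedge$ and $\vee$, the range of Gamma is $[0,1/2]\cup\{1\}$, for both the bounded and the unbounded reducibility.

This answers Harrison-Trainor's question and contains both his theorem and Monin's trichotomy.

**Theorem B.**

1. If $\gamma(A)<1/2$, there is $B\le_{tt}A$ with $\gamma(B)=0$. Hence the infima defining $\Gamma_T$ and $\Gamma_{tt}$ are always attained, and $\mathcal D(0)\equiv_w\mathcal D(p)$ for $0\le p<1/2$.
2. The first assertion fails if $\le_{tt}$ is replaced by $\le_{btt}$ or by $\le_{pos}$.

The following cardinals were introduced by Brendle and Nies (see [MN]). Let $\mathfrak b(p)$ be the least size of a family $\mathcal F$ such that every $R$ has some $A\in\mathcal F$ with $\underline\rho(A\leftrightarrow R)\le p$. Let $\mathfrak d(p)$ be the least size of a family $\mathcal G$ such that every $A$ has some $R\in\mathcal G$ with $\underline\rho(A\leftrightarrow R)>p$.

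**Corollary C (ZFC).** If $0\le p<1/2$, then $\mathfrak b(p)=\mathfrak b(0)$ and $\mathfrak d(p)=\mathfrak d(0)$.

**Theorem D.** Let $g,h$ be order functions. Suppose that, for some $d$ and almost all $n$, we have $g(n)^n\le g(n^d)$ and $h(n)\ge n^2$. Then

$$\mathrm{IOE}(h)\le_w\mathrm{IOE}(g)\iff\exists c\ \forall^\infty n\ \ h(n)\le g(n^c).$$

For example, writing $\log$ for $\log_2$ and rounding to integers,

$$\mathrm{IOE}(2^n)<_w\mathrm{IOE}(2^{2^n})\equiv_w\mathrm{IOE}\big(2^{2^{n^{100}}}\big)<_w\mathrm{IOE}\big(2^{2^{n^{\log n}}}\big).$$

The use of list decoding in this subject is due to Monin. Our proofs do not assume his theorem or Harrison-Trainor's. Other borrowed ideas are credited where they occur.

## 2. Preliminaries

For strings $u,v$ of equal length, $\operatorname{agr}(u,v)$ is the fraction of positions at which they agree. The complement of $C$ is $\overline C$.

We use the Azuma–Hoeffding inequality in the following form. If $Y_1,\dots,Y_t$ are random bits, each equal to 1 with probability at least $a$ conditionally on its predecessors, then $\Pr[\sum Y_i\le(a-\varepsilon)t]\le e^{-2\varepsilon^2t}$.

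A *partition of ratio $\kappa\ge1$* is a partition of $\omega$ into consecutive nonempty finite intervals $I_m$ with $|I_{m+1}|/|I_m|\to\kappa$. For $N_m=|I_0|+\dots+|I_m|$, the Stolz–Cesàro theorem gives $N_{m+1}/N_m\to\kappa$. If $N_m\le n<N_{m+1}$, then $|Z\cap[0,n)|/n\ge|Z\cap[0,N_m)|/N_{m+1}$. Therefore

$$\underline\rho(Z)\ge\frac1\kappa\liminf_m\frac{|Z\cap I_m|}{|I_m|}.\tag{1}$$

**Lemma 1.** For each $p<1/2$ there are a rational $\varepsilon\in(0,1/2)$ and a number $\kappa>1$, with $\sqrt\kappa$ rational, such that the following holds for every partition of ratio $\kappa$. If $\underline\rho(A\leftrightarrow\overline C)\le p$, then $\operatorname{agr}(A{\restriction}I_m,C{\restriction}I_m)\ge1/2+\varepsilon$ for infinitely many $m$.

*Proof.* Choose them so that $(1/2-\varepsilon)/\kappa>p$, and apply (1) to $A\leftrightarrow\overline C$. ∎

Given countably many sets, list them as $(C_i)$ with each repeated infinitely often. If $G$ equals $\overline{C_i}$ on $[i!,(i+1)!)$ for every $i$, then $\underline\rho(G\leftrightarrow C_i)=0$ for every $i$. In particular, there is $G$ with $\gamma(G)=0$.

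## 3. Bounded positive reductions

We first construct a code of constant rate in which most message symbols can be narrowed to a short list by a few monotone queries. We then show that if $\Gamma_{bpos}(A)>0$, some computable message forces too many eliminations from these lists.

The code uses the expander construction of [ABNNR], with a voting decoder in the spirit of [GI]. The list size below depends on neither the alphabet nor $\delta$, and this is essential.

**Lemma 2.** Let $\varepsilon\in(0,1/2)$ be rational, and put
$$L=16/\varepsilon^2,\qquad\Theta=\tfrac{\varepsilon}{4}\mathbb Z\cap[0,1].$$
For every finite alphabet $\Sigma$ and every $\delta>0$ there are constants $b,q$ as follows. From any positive square $n$ one can compute a map $\mathrm{Enc}:\Sigma^n\to\{0,1\}^{bn}$ and lists $\Lambda_j^\tau(y)\subseteq\Sigma$, for $j<n$, $\tau\in\Theta$ and $y\in\{0,1\}^{bn}$, such that:

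(a) For fixed $j$ and $\tau$, the list $\Lambda_j^\tau(y)$ depends on at most $q$ coordinates of $y$. It can only grow when bits of $y$ are changed from 0 to 1.

(b) If $\operatorname{agr}(y,\mathrm{Enc}(x))\ge1/2+\varepsilon$, there is $\tau\in\Theta$ such that all but at most $\delta n$ indices $j$ satisfy
$$x(j)\in\Lambda_j^\tau(y)\quad\text{and}\quad|\Lambda_j^\tau(y)|\le L.$$

*Proof.* For every square $n$ there is an explicit 8-regular undirected multigraph on $n$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ (Margulis and Gabber–Galil; see [HLW, §8]). A fixed power of it is $d$-regular and has normalized nontrivial eigenvalues at most $\lambda$ in absolute value, where $8\lambda^2/\varepsilon^2\le\delta$ and $d$ is independent of $n$.

Write $\mathbb E_{e\sim j}$ for the average over the neighbours $e$ of $j$, with multiplicity. If $\varphi$ is a $[0,1]$-valued function on the vertices, then $j\mapsto\mathbb E_{e\sim j}\varphi(e)$ has mean $\mathbb E\varphi$ and variance at most $\lambda^2/4$. By Chebyshev's inequality,

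$$|\mathbb E_{e\sim j}\varphi(e)-\mathbb E\varphi|\le\varepsilon/4\quad\text{for all but at most }\delta n/2\text{ vertices }j.\tag{2}$$

*Encoding.* List the $d$ neighbours of each vertex. Put $V=\Sigma^d$, and let $x^e\in V$ list the symbols of $x$ at the neighbours of $e$. The coordinates of $\mathrm{Enc}(x)$ are the pairs $(e,F)$ with $F\subseteq V$. The bit at $(e,F)$ is 1 exactly when $x^e\in F$. Thus $b=2^{|V|}$.

*Decoding.* Given $y$, define
$$\mu_e=\mathbb E_F\,y(e,F),\qquad\mu_e(v)=\mathbb E_{F\ni v}\,y(e,F).$$
For a neighbour $j$ of $e$, let $v_{e,j}$ be the entry of $v$ at the first place where $j$ occurs in the neighbour list of $e$. Put
$$s_j(a)=\mathbb E_{e\sim j}\max\{\mu_e(v):v_{e,j}=a\},\qquad\Lambda_j^\tau(y)=\{a:s_j(a)\ge\tau\}.$$
Then (a) holds with $q=db$.

*Proof of (b).* Let $\chi_v(F)$ be $1$ if $v\in F$ and $-1$ otherwise. These functions are orthonormal, and $\mathbb E_F[y(e,F)\chi_v(F)]=\mu_e(v)-\mu_e$. Bessel's inequality gives $\sum_v(\mu_e(v)-\mu_e)^2\le1$. For fixed $e$ and $j$, the maxima for different symbols $a$ are attained at different $v$. So Jensen's inequality gives

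$$\sum_{a\in\Sigma}\big(s_j(a)-\mathbb E_{e\sim j}\mu_e\big)^2\le1.\tag{3}$$

The agreement of $y$ with $\mathrm{Enc}(x)$ on the coordinates $(e,\cdot)$ is $1/2+\mu_e(x^e)-\mu_e$. Writing $\mu=\mathbb E_e\mu_e$, the hypothesis of (b) therefore says that $\mathbb E_e\mu_e(x^e)\ge\mu+\varepsilon$. In particular $\mu+\varepsilon\le1$, so we may choose
$$\tau\in\Theta\cap[\mu+\varepsilon/2,\ \mu+3\varepsilon/4].$$

Apply (2) to $e\mapsto\mu_e(x^e)$ and to $e\mapsto\mu_e$. For all but at most $\delta n$ vertices $j$,
$$s_j(x(j))\ge\mathbb E_{e\sim j}\mu_e(x^e)\ge\tau\qquad\text{and}\qquad\mathbb E_{e\sim j}\mu_e\le\tau-\varepsilon/4.$$
For such $j$, the list contains $x(j)$, and each of its members contributes at least $\varepsilon^2/16$ to (3). ∎

**Lemma 3.** Suppose $\Gamma_{bpos}(A)>2\eta>0$. Let $(n_m)$ be a computable sequence of positive integers with $n_{m+1}/n_m\to\kappa>1$. Let $B_m\in\{0,1\}^{n_m}$ be strings whose bits are computed from $A$ by a single bounded positive reduction. Then there is a computable sequence $R_m\in\{0,1\}^{n_m}$ such that, for almost all $m$, the strings $R_m$ and $B_m$ differ in at least $\eta n_m$ places.

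*Proof.* Choose $s$ with $\kappa^s>1+1/\eta$. For $r<s$, the concatenation $B_rB_{r+s}B_{r+2s}\cdots$ is $\le_{bpos}A$. Some computable set agrees with it with lower density greater than $2\eta$. Cut the complement of that set into corresponding blocks $R_r,R_{r+s},\dots$.

For large $m\equiv r\pmod s$, the blocks preceding $B_m$ in the concatenation have total length at most $\eta n_m$. There are at least $2\eta n_m$ disagreements up to the end of $B_m$, so at least $\eta n_m$ lie inside it. Combine the sequences for the finitely many $r$. ∎

**Proof of Theorem A(1).** Suppose that $\gamma(A)<1/2$ and $\Gamma_{bpos}(A)>2\eta>0$. Take $\varepsilon,\kappa$ from Lemma 1 for $p=\gamma(A)$, and $L,\Theta$ from Lemma 2.

Choose an integer $H>2L/\eta$. Let $\tau_1,\dots,\tau_M$ list each member of $\Theta$ exactly $H$ times. Apply Lemma 2 with $\Sigma=\{0,1\}^M$ and $\delta=\eta/2$. Put $n_m=\lceil\kappa^{m/2}\rceil^2$. Partition $\omega$ into consecutive intervals $I_m$ of length $bn_m$, and put $y_m=A{\restriction}I_m$.

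We choose computable sequences $(R_m^i)_m$ successively for $i=1,\dots,M$. Given those with superscript less than $i$, define, for $j<n_m$,

$$B_m^i(j)=1\iff\Lambda_j^{\tau_i}(y_m)\text{ contains a word beginning with }R_m^1(j)\cdots R_m^{i-1}(j)\,1.$$

By Lemma 2(a), this is a bounded positive reduction to $A$. Lemma 3 supplies a computable sequence $(R^i_m)_m$ such that, for almost all $m$,

$$|\{j<n_m:B_m^i(j)\ne R_m^i(j)\}|\ge\eta n_m.\tag{4}$$

Put $x_m(j)=R_m^1(j)\cdots R_m^M(j)\in\Sigma$. Since $M$ is finite, the concatenation of the strings $\mathrm{Enc}(x_m)$ is computable. By Lemma 1 there is an $m$ for which (4) holds for all $i$ and $\operatorname{agr}(y_m,\mathrm{Enc}(x_m))\ge1/2+\varepsilon$. Take $\tau$ from Lemma 2(b), and call $j$ *good* if it satisfies the conclusion there.

We now count errors, as in a mistake-bound argument from online learning. Fix a good $j$ and an $i$ with $\tau_i=\tau$. If $R_m^i(j)=1$, then the word $x_m(j)$ witnesses $B_m^i(j)=1$. So a disagreement forces $R_m^i(j)=0$ and $B_m^i(j)=1$. In that case some word in $\Lambda_j^\tau(y_m)$ first differs from $x_m(j)$ at position $i$. Different $i$ require different words, so there are at most $L$ such disagreements for this $j$.

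Summing over all $j$ and the $H$ indices $i$ with $\tau_i=\tau$, the number of disagreements is at most
$$(L+\delta H)n_m<\eta Hn_m.$$
This contradicts (4). Hence $\Gamma_{bpos}(A)=0$.

Now let $\le_r$ be transitive and lie between $\le_{bpos}$ and $\le_T$. If $\Gamma_r(A)<1/2$, apply the result to some $A'\le_rA$ with $\gamma(A')<1/2$ to get $\Gamma_r(A)=0$. Values in $(1/2,1)$ are excluded by [HJMS]. The values 0 and 1 clearly occur. Finally, a set with $\Gamma_T(A)=1/2$, which exists by [ACDJL], has $\Gamma_r(A)=1/2$. ∎

## 4. Reductions that cannot remove noise

**Proposition 4.** Let $0<p\le1/2$. Let $A$ be a random set with independent bits, each taking each value with probability at least $p$. Almost surely:

(a) $\gamma(B)\ge p$ whenever $B$ is conjunctively, disjunctively or linearly reducible to $A$;

(b) $\gamma(B)\ge p^k$ whenever $B$ is truth-table reducible to $A$ with at most $k\ge1$ queries per input.

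*Proof.* There are countably many reductions, so fix one. Let $S_x$ be its query set on input $x$, and let $a$ be the claimed bound, $p$ or $p^k$. Note that $a\le1/2$.

Use the partition of ratio 1 with $|I_m|=\lceil2^{\sqrt m}\rceil$, and put $t=t_m=2\lceil(m+1)^{1/5}\rceil$. Then $2^{t^2}=o(|I_m|)$.

We will computably divide $I_m$ into groups and a remainder of size $o(|I_m|)$, and computably guess $B$ on each group. For every $\varepsilon>0$, the probability that the guess is correct on less than a fraction $a-\varepsilon$ of a given group will be at most
$$\delta_m=2e^{-2\varepsilon^2t}+(1-p)^t.$$

This suffices. By Markov's inequality, such failing groups cover more than an $\varepsilon$ fraction of $I_m$ with probability at most $\delta_m/\varepsilon$. These probabilities are summable. The Borel–Cantelli lemma and (1) give $\gamma(B)\ge a-2\varepsilon$ almost surely, for each rational $\varepsilon>0$.

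*First step for (a).* Each input whose truth table is constant forms a singleton group, on which we guess correctly. For the other inputs, discard irrelevant queries. Pair off inputs with equal query sets, as in [HT]. The two outputs in a pair are always equal or always opposite, so we can guess in such a way that exactly one guess is correct. The remaining query sets are distinct and nonempty.

*Conjunctions.* Guess 0 on the remaining inputs. An input with $|S_x|\ge t$ forms a singleton group, and the guess is wrong with probability at most $(1-p)^t$.

While more than $2^{t^2}$ inputs remain, choose a group of $t$ of them, each with a query set not contained in the union of its predecessors' query sets. This is possible because that union has fewer than $t^2$ elements, and hence at most $2^{t^2}$ subsets. Conditionally on the earlier outputs in the group, each output is 0 with probability at least $p$. Azuma–Hoeffding gives the required bound.

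*Disjunctions.* Complement $A$ and $B$ and use the previous case.

*Linear reductions.* Write $B(x)=c_x+\sum_{i\in S_x}A(i)\pmod2$. Again guess 0.

Suppose at least $2^t$ query sets remain. Starting with this family, repeat the following $t$ times. Choose an element that belongs to some but not all members, and split the family by membership of that element. Select one set from a smaller part, and continue with the other part. At the end at least one set $S_*$ survives.

Number the selected sets $S_{x_1},\dots,S_{x_t}$ in reverse order of selection, and put $D_r=S_{x_r}\triangle S_*$. The element used to select $S_{x_r}$ lies in $D_r$ but not in $D_1\cup\dots\cup D_{r-1}$. Hence each bit
$$Y_r=c_{x_r}+\sum_{i\in D_r}A(i)\pmod2$$
takes each value with probability at least $p$, conditionally on its predecessors. Except with probability $2e^{-2\varepsilon^2t}$, both values occur at least $(p-\varepsilon)t$ times among the $Y_r$.

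The outputs $B(x_r)$ are obtained by adding the same bit $\sum_{i\in S_*}A(i)$ to every $Y_r$. So $\{x_1,\dots,x_t\}$ is a suitable group. Remove just these inputs and repeat. Fewer than $2^t$ inputs remain at the end.

*Part (b).* Pad each query set to size $k$. The sunflower lemma [ER] says that among more than $k!(s-1)^k$ distinct $k$-element sets there are $s$ whose pairwise intersections all equal one set $K$. Allowing repeated sets, the same conclusion holds for any indexed family of more than $k!s^{k+1}$ sets.

Take $s=3^{2^k}t$. Each assignment to $K$ makes the output at a member of the sunflower constantly 0, constantly 1, or nonconstant. There are at most $3^{2^k}$ patterns of such behaviour, so some $t$ members have the same pattern. Make them a group, and guess 0 on half of it and 1 on the other half.

Condition on $A{\restriction}K$. Either all outputs in the group are the same constant, and exactly half the guesses are correct, or the outputs are independent and nonconstant. In the second case each guess is correct with probability at least $p^k$, and Azuma–Hoeffding applies. Repeatedly removing groups leaves a remainder of size polynomial in $t$. ∎

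**Proof of Theorem A(2).** Fix $G$ with $\gamma(G)=0$, and let $0<p\le1/2$. Obtain $A$ by flipping the bits of $G$ independently with probability $p$. Almost surely $A\triangle G$ has density $p$, so $\gamma(A)\le p$.

Each of the five clones is contained in the conjunctive, disjunctive or linear clone. Proposition 4(a) therefore gives $\Gamma_r(A)=p$ for all the reducibilities in question simultaneously. The set $G$ gives the value 0, computable sets give 1, and [HJMS] excludes $(1/2,1)$. ∎

For $p<1/2$, the same set $A$ almost surely has $\gamma(B)>0$ for every $B\le_{btt}A$, by Proposition 4(b). This proves **Theorem B(2) for $\le_{btt}$**.

## 5. Attaining the infimum

We work over a Turing ideal $\mathcal I$, that is, a nonempty class closed under join and downward under $\le_T$. For Theorems B and D, $\mathcal I$ is the class of computable sets.

Let $\ell$ and $t\ge1$ be computable functions. A *trace of type $(\ell,t)$* is a sequence of sets $T_k\subseteq\{0,1\}^{\ell(k)}$ with $|T_k|\le t(k)$. It *catches* a sequence of strings $(w_k)$ if $w_k\in T_k$ for infinitely many $k$. A family of traces is *$\mathcal I$-catching* if every sequence in $\mathcal I$ with $|w_k|=\ell(k)$ is caught by some member of the family.

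The next lemma reduces the size of a trace to its square root while only halving the length of its strings. Its nonuniform case split is analogous to the one in Jockusch's proof that $k$-bounded diagonally noncomputable functions compute 2-bounded ones [J].

**Lemma 5.** Let $\mathcal T$ be an $\mathcal I$-catching family of type $(2\ell,t^2)$. There is a map $\Psi$ from all traces of type $(2\ell,t^2)$ to traces of type $(\ell,t)$, computable relative to a member of $\mathcal I$, such that $\Psi[\mathcal T]$ is $\mathcal I$-catching.

*Proof.* For $|u|=\ell(k)$, put
$$T_k[u]=\{v:uv\in T_k\},\qquad H(T)_k=\{u:|T_k[u]|>t(k)\}.$$
Then $H(T)$ has type $(\ell,t)$. If $H[\mathcal T]$ is $\mathcal I$-catching, take $\Psi=H$.

Otherwise, fix $(u_k)\in\mathcal I$ that is caught by no $H(T)$ with $T\in\mathcal T$. Let $\Psi(T)_k=T_k[u_k]$ if this set has at most $t(k)$ elements, and let $\Psi(T)_k=\varnothing$ otherwise. For each $T\in\mathcal T$, the first alternative holds for almost all $k$. Given $(v_k)\in\mathcal I$, some $T\in\mathcal T$ catches $(u_kv_k)$. Then $\Psi(T)$ catches $(v_k)$. ∎

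We also need the standard existence of list-decodable codes, due to Elias [E].

**Lemma 6.** Let $L=\lceil\varepsilon^{-2}\rceil$, $N\ge1$ and $\ell\le\varepsilon^2N$. There is a map $E:\{0,1\}^\ell\to\{0,1\}^N$ such that, for every $y$, at most $L$ strings $w$ satisfy $\operatorname{agr}(y,E(w))\ge1/2+\varepsilon$.

*Proof.* A uniformly random map fails with probability at most
$$2^N\,2^{\ell(L+1)}e^{-2\varepsilon^2N(L+1)}<1.\qquad∎$$

For rational $\varepsilon$, such a map can be found by exhaustive search.

**Theorem 7.** Let $p<1/2$ and $\mathcal F\subseteq2^\omega$. Suppose that for every $R\in\mathcal I$ there is $A\in\mathcal F$ with $\underline\rho(A\leftrightarrow R)\le p$. Then there is a total map $\Phi:2^\omega\to2^\omega$, computable relative to a member of $\mathcal I$, such that for every $R\in\mathcal I$ there is $A\in\mathcal F$ with $\underline\rho(\Phi(A)\leftrightarrow R)=0$.

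*Proof.* Take $\varepsilon,\kappa$ from Lemma 1, and use the partition with $|I_m|=\lceil\kappa^m\rceil$. Take $L$ from Lemma 6 and an integer $c$ with $c^2\ge7L$.

Divide the intervals $[i!,(i+1)!)$, $i\ge1$, into consecutive groups, with $ck$ intervals in group $k\ge1$. Let $U_k$ be the union of group $k$, and put $\ell(k)=|U_k|$. Then
$$\ell(k)\le(ck^2+1)!=2^{O(k^2\log k)}.$$
So there is $k_0$ such that $2\ell(k)\le\varepsilon^2|I_m|$ whenever $k\ge k_0$ and $m\ge k^3$.

For $k\ge k_0$ and $k^3\le m<(k+1)^3$, computably choose $E_m:\{0,1\}^{2\ell(k)}\to\{0,1\}^{I_m}$ as in Lemma 6. Put
$$T_k^A=\{w:\operatorname{agr}(A{\restriction}I_m,E_m(w))\ge1/2+\varepsilon\text{ for some }m\in[k^3,(k+1)^3)\},$$
and put $T^A_k=\varnothing$ for $k<k_0$. For every $A$ we have $|T_k^A|\le7k^2L\le(ck)^2$.

The family $\{T^A:A\in\mathcal F\}$ is $\mathcal I$-catching. Indeed, given $(w_k)\in\mathcal I$, let $C\in\mathcal I$ equal $E_m(w_k)$ on $I_m$ for all $k,m$ as above. Choose $A\in\mathcal F$ with $\underline\rho(A\leftrightarrow\overline C)\le p$. By Lemma 1, $T^A$ catches $(w_k)$.

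Lemma 5 now gives traces $S^A=\Psi(T^A)$ of type $(\ell(k),ck)$ such that $\{S^A:A\in\mathcal F\}$ is $\mathcal I$-catching. Regard the members of $S_k^A$ as functions on $U_k$, ordered lexicographically. On the $j$th interval of group $k$, let $\Phi(A)$ be the complement of the $j$th member of $S_k^A$. If there is no such member, let it be 0. Put $\Phi(A)(0)=0$.

Given $R\in\mathcal I$, some $A\in\mathcal F$ has $R{\restriction}U_k\in S_k^A$ for infinitely many $k$. Then $\Phi(A)$ disagrees with $R$ throughout $[i!,(i+1)!)$ for infinitely many $i$. For these $i$, their agreement below $(i+1)!$ is at most $1/(i+1)$. ∎

**Proof of Theorem B(1).** Apply Theorem 7 to the computable sets and $\mathcal F=\{A\}$. By compactness, a total computable map on $2^\omega$ is a truth-table reduction. This gives $B\le_{tt}A$ with $\gamma(B)=0$.

By transitivity, $\Gamma_T$ and $\Gamma_{tt}$ are attained whenever they are less than $1/2$. The value $1/2$ is attained by [HJMS], and the value 1 is attained trivially. ∎

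**Proof of Corollary C.** Clearly $\mathfrak b(p)\le\mathfrak b(0)$ and $\mathfrak d(0)\le\mathfrak d(p)$. Theorem 7 with $\mathcal I=2^\omega$ gives $\mathfrak b(0)\le\mathfrak b(p)$.

Let $\mathcal G$ witness $\mathfrak d(0)$. It is uncountable by the last paragraph of Section 2, so the Turing ideal $\mathcal I$ it generates has size $|\mathcal G|$. Suppose some $A$ satisfied $\underline\rho(A\leftrightarrow R)\le p$ for all $R\in\mathcal I$. Theorem 7 would give a set $B$ with $\underline\rho(B\leftrightarrow R)=0$ for all $R\in\mathcal G$, contrary to the choice of $\mathcal G$. Hence $\mathfrak d(p)\le|\mathcal I|=\mathfrak d(0)$. ∎

The next proposition completes **Theorem B(2)**.

**Proposition 8.** There is $A$ with $\gamma(A)\le1/4$ such that $\gamma(B)>0$ for every $B\le_{pos}A$.

*Proof.* List the positive reductions as $(\Phi_e)$ and the computable sets as $(C_s)$, each set repeated infinitely often. Put $J_n=[4^n,4^{n+1})$. Let $\mathcal Y_n$ consist of the sequences $\tau c^a(1-c)^\omega$, where $\tau$ is a binary string with $|\tau|\le2^n$, $c\in\{0,1\}$ and $a\in\omega$.

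For fixed $\tau$ and $c$, these sequences form a chain in the pointwise order. By monotonicity, there are at most $2^{2^n+2}(|J_n|+1)$ strings $\Phi_e(Y){\restriction}J_n$ with $Y\in\mathcal Y_n$. For fixed $e$, this finite set of strings is computable from $n$.

A random string agrees with a given one on less than a third of $J_n$ with probability at most $\exp(-4^n/6)$. A union bound and exhaustive search therefore give a number $n_0$ and computable sets $R_e$ such that

$$\operatorname{agr}(R_e{\restriction}J_n,\Phi_e(Y){\restriction}J_n)\ge1/3\qquad(n\ge n_0,\ Y\in\mathcal Y_n).\tag{5}$$

We build strings $\sigma_0\subset\sigma_1\subset\cdots$ with $|\sigma_s|=2^{n_s}$, starting from any $\sigma_0$ of length $2^{n_0}$. Put $c_s=s\bmod2$, $A_s=\sigma_sc_s^\omega$ and $K_e=50\cdot2^e$.

At stage $s$, choose $t$ so that $4^t$ exceeds $|\sigma_s|$ and every query made by $\Phi_e$, $e\le s$, on inputs in $J_0\cup\dots\cup J_{n_s}$. For $t\le i\le2t$, let
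$$X_i=(A_s{\restriction}4^i)(1-c_s)^\omega.$$
This sequence is monotone in $i$, and each $X_i$ belongs to $\mathcal Y_n$ for all $n\ge n_s$.

For $t\le i<2t$ and $n<4t$, call $(i,n)$ *$e$-bad* if $\Phi_e(X_i)$ and $\Phi_e(X_{i+1})$ differ on more than a sixth of $J_n$. Each output bit changes at most once as $i$ increases, so there are at most $24t$ such pairs. Since $\sum_e24t/K_e<t$, some $i\in[t,2t)$ lies in fewer than $K_e$ $e$-bad pairs for every $e\le s$. Fix this $i$, and put
$$\sigma_{s+1}=(A_s{\restriction}4^i)(\overline{C_s}{\restriction}J_i),\qquad n_{s+1}=2i+2\le4t.$$

Let $A=\bigcup_s\sigma_s$. At the end of $\sigma_{s+1}$ its agreement with $C_s$ is at most $1/4$, so $\gamma(A)\le1/4$.

Let $e\le s$ and $n_s\le n<n_{s+1}$, and let $i$ be as chosen at stage $s$. The choice of $t$ at stage $s+1$ ensures that $\Phi_e(A)$ equals $\Phi_e(A_{s+1})$ on $J_n$. Also, $A_{s+1}$ lies pointwise between $X_i$ and $X_{i+1}$. By (5) and monotonicity, $\Phi_e(A)$ agrees with $R_e$ on at least a sixth of $J_n$ unless $(i,n)$ is $e$-bad.

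Thus there are fewer than $K_e$ exceptional $n$ in $[n_s,n_{s+1})$. The index $n_s$ is not exceptional, by the choice of $t$ at stage $s$. So any $K_e$ consecutive sufficiently large indices include one with agreement at least $1/6$. It follows that $\underline\rho(\Phi_e(A)\leftrightarrow R_e)\ge4^{-K_e-1}/2>0$. ∎

## 6. The hierarchy of infinitely often equal functions

We now prove Theorem D.

### 6.1 The reduction

Suppose $h(n)\le g(n^c)$ for almost all $n$, where we may assume $c\ge2$. Let $f\in\mathrm{IOE}(g)$. Choose $D=2^r>cd$, and put
$$\ell(k)=\big\lfloor D^{-1}\log g(2^{Dk})\big\rfloor.$$
Let $T_k$ consist of the strings of length $D\ell(k)$ that, read as numbers, equal $f(n)$ for some $n\in[2^{Dk},2^{D(k+1)})$.

This trace has type $(D\ell(k),(2^{k+1})^D)$. It catches every computable $(w_k)$, because the function equal to $w_k$ throughout the $k$th interval is computable and less than $g$. Applying Lemma 5 $r$ times gives an $f$-computable trace $S$ of type $(\ell(k),2^{k+1})$ that catches every computable sequence.

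Put $W_k=[2^{k+1},2^{k+2})$ and $N=2^{c(k+2)}$. For large $k$ we have $h\le g(N)$ on $W_k$ and $2^{Dk}\ge N^d$. Hence, for large $k$,
$$\ell(k)\ge\big\lfloor D^{-1}N\log g(N)\big\rfloor\ge2^{k+1}\lceil\log g(N)\rceil.$$
So functions on $W_k$ that are less than $h$ can be effectively coded by strings of length $\ell(k)$.

At the $j$th point of $W_k$, let $f'$ agree with the function coded by the $j$th member of $S_k$. Use the value 0 if there is no such function. For every computable $x<h$, the trace $S$ catches the sequence of codes of $x{\restriction}W_k$. Thus $f'$ agrees with $x$ infinitely often, and $f'\in\mathrm{IOE}(h)$.

### 6.2 The separation

Suppose that, for every $c$, there are infinitely many $n$ with $h(n)>g(n^c)$. We force with computable trees carrying a measure of branching, a standard method for separations of this kind.

Computably choose $2\le n_0<n_1<\cdots$ so that, with
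$$a_k=n_k^{k+1},\qquad X_k=\prod_{a_k\le i<2a_k}\{0,\dots,g(i)-1\},$$
we have $n_{k+1}\ge2a_k$ and

$$h(n_k)>n_k+|X_k|.\tag{6}$$

The search succeeds because, for large $n$ and $a=n^{k+1}$,
$$n+g(2a)^a\le g(2a)^{2a}\le g((2a)^d)\le g(n^{(k+2)d}).$$
We identify members of $\prod_kX_k$ with functions on $\omega$ that vanish outside the intervals $[a_k,2a_k)$.

Call $F\subseteq X_k$ *$s$-rich* if, for any $x^1,\dots,x^s\in X_k$, some member of $F$ agrees with each $x^j$ in at least one coordinate. The set $X_k$ is $a_k$-rich, since a different coordinate can be used for each $x^j$. Moreover,

$$\text{if }F_1\cup\dots\cup F_r\text{ is }rs\text{-rich, then some }F_j\text{ is }s\text{-rich}.\tag{7}$$

Indeed, $r$ lists witnessing that no $F_j$ is $s$-rich could be concatenated to refute the hypothesis.

Consider subtrees of $\bigcup_k\prod_{j<k}X_j$. A node of length $k$ is a *$c$-node* if its immediate successors, viewed as a subset of $X_k$, form an $n_k^c$-rich set. A *condition* is a nonempty computable tree without terminal nodes in which, for every $c$, every node extends to a $c$-node. The full tree is a condition. So is the restriction of a condition to the nodes comparable with one of its nodes.

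Given a condition, a computable $x<g$ and a number $N$, we can ensure that all paths agree with $x$ somewhere beyond $N$. Choose a sufficiently long 1-node, and restrict to a successor that agrees with $x$ in some coordinate.

**Lemma 9.** For every condition $T$ and Turing functional $\Phi$, there is a condition $T'\subseteq T$ such that no path $f$ of $T'$ has $\Phi^f\in\mathrm{IOE}(h)$.

*Proof.* Suppose there are $\sigma\in T$ and $i$ such that $\Phi^\tau(i)$ diverges for every extension $\tau$ of $\sigma$ in $T$. Then restrict to $\sigma$. Otherwise, we can computably extend any node to make any finite number of outputs converge.

In this case we construct $T'$ and a computable $R<h$ such that, for every path $f$ of $T'$, the function $\Phi^f$ is total and differs from $R$ at almost every argument.

Choose $M_0\ge3$ with $h(i)\ge i^2$ for all $i\ge M_0$, and put $R=0$ below $M_0$. At stage $s$ we have a number $M_s$ and a finite nonempty antichain $E_s\subseteq T$, arranged as a queue, such that:

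- $|E_s|\le M_s$, and every member of $E_s$ has length at least $s$;
- $R$ is defined below $M_s$;
- $\Phi^\sigma(i){\downarrow}\ne R(i)$ for all $\sigma\in E_s$ and $M_0\le i<M_s$.

Initially the queue contains only the empty node.

At stage $s$, search for an $(s+3)$-node $\tau$ extending the first member of the queue, with $k=|\tau|$ satisfying $n_k>M_s$. Let $F\subseteq X_k$ be its successor set, and put $M_{s+1}=n_k+|X_k|$.

Properly extend each other member of $E_s$ to a node of $T$ on which all outputs below $M_{s+1}$ converge. Call these the *old nodes*. Likewise extend each $\tau^\frown z$, $z\in F$, to such a node $\tau_z$. Altogether there are fewer than $M_{s+1}$ extended nodes.

For $n_k\le i<M_{s+1}$, inequality (6) lets us choose $R(i)<h(i)$ different from the outputs of all these nodes.

For $i\in W=[M_s,n_k)$, let $V_i$ be the set of values less than $h(i)$ that no old node outputs at $i$. Then $|V_i|\ge i^2-M_s\ge i(i-1)$, so
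$$\sum_{i\in W}\frac1{|V_i|}\le\frac12.$$
For $j<2n_k$, let $R^j(i)$ be the element of $V_i$ with index $j\bmod|V_i|$. Any one function on $W$ agrees somewhere with $R^j$ for at most
$$\sum_{i\in W}\left(\frac{2n_k}{|V_i|}+1\right)\le n_k+|W|<2n_k$$
values of $j$. Hence the sets
$$F_j=\{z\in F:\Phi^{\tau_z}(i)\ne R^j(i)\text{ for all }i\in W\},\qquad j<2n_k,$$
cover $F$. Since $F$ is $n_k^{s+3}$-rich and $2n_k\le n_k^2$, property (7) shows that some $F_j$ is $n_k^{s+1}$-rich. Find such a $j$, and put $R=R^j$ on $W$.

Let $E_{s+1}$ consist of the old nodes, in their previous order, followed by the nodes $\tau_z$ with $z\in F_j$. The three invariants are preserved.

Let $T'$ be the set of initial segments of members of $\bigcup_sE_s$. It has no terminal nodes. It is computable, because a node of length $s$ belongs to it exactly when it is an initial segment of a member of $E_s$. The node $\tau$ chosen at stage $s$ is an $(s+1)$-node of $T'$. The queue ensures that every node of $T'$ has extensions chosen at arbitrarily late stages. So $T'$ is a condition.

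For every path $f$ of $T'$ and every $i\ge M_0$, we have $\Phi^f(i)\ne R(i)$, as required. ∎

There are countably many pairs $(x,N)$ and countably many functionals $\Phi$. Handle them all along a decreasing sequence of conditions. By compactness, these conditions have a common path $f$. Then $f\in\mathrm{IOE}(g)$, and $f$ computes no member of $\mathrm{IOE}(h)$. This proves Theorem D. ∎
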